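\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fix}{\textsc{Fix}}
\newcommand{\mov}{\textsc{Mov}}
\newcommand{\nor}{\textsc{Nor}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\triangleright}
\newcommand{\lt}{\triangleleft}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Arbitrary quadratic spaces]{Factoring isometries of arbitrary quadratic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reflections of a finite dimensional quadratic space generate a group, and reflection length makes this group a metric space. We give a poset model, built from pairs of linear subspaces, for every interval in this metric space. There is no hypothesis on the field, the form or the isometry. In particular, the radical may have any dimension and the field may have two elements. This extends the theorem of Brady and McCammond on euclidean isometries and the work of McCammond and Paolini on nondegenerate forms. We also determine which intervals are lattices when the field is infinite and the form vanishes on its radical.
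\end{abstract}

\maketitle

The theorems of Cartan, Dieudonn\'e and Scherk tell us how many reflections are needed to write an orthogonal transformation $w$ \cite{Scherk,Taylor}. The shortest such products are the maximal chains of a poset $[1,w]$, and less is known about this poset. For anisotropic forms it is a lattice of subspaces, by work of T.~Brady and Watt \cite{BW}. N.~Brady and McCammond \cite{BM} found a model for it when $w$ is an isometry of affine euclidean space. McCammond and Paolini \cite{MP} treated nondegenerate forms over fields other than $\F_2$. They gave an order-preserving bijection from $[1,w]$ to a set of subspaces when the moved space of $w$ is not totally singular, and they decomposed the remaining intervals into pieces. Their results do not contain those of \cite{BM}, because the form that underlies euclidean geometry is degenerate.

Here we construct a model for $[1,w]$ for every quadratic form, over every field, and for every product of reflections $w$ (Theorem~\ref{thm:model}). The new cases include the Poincar\'e group, the other affine isometry groups of nondegenerate forms, and the semidefinite spaces on which elliptic Weyl groups act \cite{BaWe}. The earlier models, like Gobet's absolute moved spaces for Coxeter groups \cite{Gobet}, record an element $u\le w$ by one subspace. Once the radical has dimension two, infinitely many elements of an interval can have the same moved space, the same fixed space and the same reflections below them (Example~\ref{ex:rot}). We therefore record the moved spaces of both $u$ and $u^{-1}w$. For most $w$, the covering relations between these pairs are given by four inclusions. When the roots in a shortest factorization of $w$ are linearly dependent, we enlarge the radical until they become independent. Thus degenerate forms are useful even for describing intervals of nondegenerate ones.

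Our main tool is the bilinear form that Wall attached to an isometry \cite{Wall}. For degenerate spaces we use it in the manner of Helmstetter \cite{Helm}, whose transformers are the Wall spaces below. Over fields other than $\F_2$, reflection length in degenerate spaces is known from work of G\"otzky, Ellers and Helmstetter \cite{Gotzky,Ellers,Helm}, and the exceptional behavior of $\F_2$ was studied by Callan \cite{Callan} for symplectic groups. We prove the length formula in full because we need a version that holds uniformly and that controls the span of the roots. Factorizations restricted to positive reflections \cite{Djokovic,MP} are a different problem, which we do not treat.

The first three sections set up the geometry, and the fourth computes reflection length. The next three build the models and prove the main theorem. The last two specialize to affine spaces and study the lattice property.

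\section{Quadratic spaces}

This section fixes notation and singles out the few quadratic forms that cause trouble later.

\begin{defn}[Forms]
Throughout, $\F$ is an arbitrary field and $V$ is a finite dimensional vector space over $\F$ with a quadratic form $Q$. Orthogonality refers to the polar form $\beta(x,y)=Q(x+y)-Q(x)-Q(y)$. The \emph{radical} is $R=V^\perp$, and a bar denotes an image in $V/R$. Every subspace $S$ satisfies $\dim S^\perp=\dim V-\dim\bar S$ and $S^{\perp\perp}=S+R$. A vector $x$ is \emph{singular} if $Q(x)=0$, and a subspace is \emph{totally singular} if all its vectors are singular. We call $V$ \emph{defective} if $R$ is not totally singular. This can only happen in characteristic $2$.
\end{defn}

\begin{defn}[Isometries and reflections]
An \emph{isometry} is a linear map $V\to V$ that preserves $Q$ and fixes $R$ pointwise. Its kernel lies in $R$, so it is invertible. Each nonsingular vector $\alpha$ gives an isometry
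\[ r_\alpha(x)=x-\beta(x,\alpha)Q(\alpha)^{-1}\alpha. \]
This is the identity when $\alpha\in R$. Otherwise it is the \emph{reflection} with \emph{root} $\alpha$. Let $W$ be the group generated by the reflections, and for $w\in W$ let $\ell(w)$ be the least number of reflections with product $w$.
\end{defn}

\begin{defn}[Intervals]
For $u,w\in W$ write $u\le w$ when $\ell(u)+\ell(u^{-1}w)=\ell(w)$. The \emph{interval} $[1,w]$ consists of the elements $u\le w$. It is graded by $\ell$, and its maximal chains are the sequences of prefixes of the \emph{minimal factorizations} of $w$, that is, the factorizations into $\ell(w)$ reflections. Left multiplication carries any interval in $W$ to one of this form. Since reflections are closed under conjugation, every reflection in a minimal factorization of $w$ lies below $w$.
\end{defn}

\begin{defn}[Critical subspaces]
A subspace $S$ has \emph{type $j$} if it has linear coordinates $x_1,\dots,x_k$ with $k\ge 2j$ in which $Q=x_1x_2+\dots+x_{2j-1}x_{2j}$. It is \emph{critical} if it has type $0$, meaning that it is totally singular, or if $\F=\F_2$ and it has type $1$ or $2$. We often use the fact that $Q$ vanishes on $S\cap S^\perp$ when $S$ is critical.

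Over $\F_2$, a subspace of type $2$ also has coordinates in which
\[ Q=(y_1^2+y_1y_2+y_2^2)+(y_3^2+y_3y_4+y_4^2). \]
Each nonsingular vector then lies in exactly one of the mutually orthogonal subspaces $y_1=y_2=0$ and $y_3=y_4=0$, which we call the \emph{halves} of $S$. They do not depend on the coordinates, since they are the spans of the two components of the nonorthogonality graph on the nonsingular vectors.
\end{defn}

\begin{lem}[Spanning]\label{lem:span}
A nonzero subspace $S$ fails to be spanned by its nonsingular vectors iff it has type $0$, or $\F=\F_2$ and it has type $1$.
\end{lem}

\begin{proof}
These subspaces clearly fail. Conversely, suppose that the nonsingular vectors of $S$ lie in the kernel of a nonzero linear form $\lambda$ on $S$, and choose $x$ with $\lambda(x)=1$. For $y\in\ker\lambda$ and $c\in\F$ we have $0=Q(x+cy)=c\beta(x,y)+c^2Q(y)$. When $\F\ne\F_2$ this forces $Q(y)=0$, so $S$ has type $0$. When $\F=\F_2$ it shows that $Q=\mu(\mu+\lambda)$, where $\mu=\beta(x,\cdot)$. So $S$ has type $0$ or $1$.
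\end{proof}

\section{Isometries and invariants}

We now attach several subspaces and a bilinear pairing to an isometry.

\begin{defn}[Invariants]
The \emph{moved space}, \emph{fixed space} and \emph{normal space} of an isometry $w$ are $\mov(w)=(1-w)V$, $\fix(w)=\ker(1-w)$ and $\nor(w)=\fix(w)^\perp$. For the isometry named $w$ we always write
\[ M=\mov(w),\qquad N=\nor(w),\qquad K=M\cap R. \]
The \emph{expected length} of $w$ is $\rho(w)=\dim M+\dim K$.
\end{defn}

\begin{lem}[Wall form]\label{lem:wall}
Let $w$ be an isometry.
\begin{enumerate}
\item The rule $\chi_w(x-wx,y)=\beta(x,y)$ defines a bilinear map $M\times N\to\F$ that induces a perfect pairing between $M$ and $\bar N$.
\item We have $M+R\subset N$ and $\chi_w(m,m)=Q(m)$ for $m\in M$. In particular, $K$ is totally singular.
\item A vector $x$ lies in $M^\perp$ iff $x-wx\in R$.
\item The isometry $w$ is a reflection iff $\rho(w)=1$.
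\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $N^\perp=\fix(w)$ and $V^\perp=R$. If $f$ is fixed then $\beta(x-wx,f)=0$, so $M\subset N$. For $m=x-wx$, the equation $Q(x-m)=Q(x)$ says that $Q(m)=\beta(x,m)$. This proves (2). Part (3) follows from $\beta(x,y-w^{-1}y)=\beta(x-wx,y)$. A reflection has $\rho=1$. Conversely, if $\rho(w)=1$ then $M=\spn{\alpha}$ with $\alpha\notin R$, and $\bar N=\bar M$. By (1) and (2), $Q(\alpha)\ne0$ and $x-wx=c\alpha$ with $cQ(\alpha)=\beta(x,\alpha)$.
\end{proof}

Note that $M$, $N$ and $\chi_w$ determine $w$. The next definition abstracts the properties of the span of the roots in a factorization.

\begin{defn}[Carriers]
A subspace $S$ \emph{carries} $w$ if
\begin{itemize}
\item[(C1)] $M\subset S$ and $N\subset S+R$,
\item[(C2)] $S$ is spanned by its nonsingular vectors, and
\item[(C3)] when $\F=\F_2$ and $S$ has type $2$, $w$ preserves each half of $S$.
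\end{itemize}
By Lemma~\ref{lem:span}, the last two conditions are automatic unless $S$ is critical. The \emph{cost} of a carrier is $c(S)=\dim S+\dim\bar S-\dim M$. Since $\dim\bar N=\dim M$, it can be rewritten as
\begin{equation}\label{eq:cost}
c(S)=\rho(w)+2\dim\frac{S+R}{N}+\dim\frac{S\cap R}{K}.
\end{equation}
\end{defn}

\begin{rem}[Singular summands]\label{rem:summand}
Suppose that $S=S'\oplus Z$, where $Z$ is totally singular and orthogonal to $S$. The form on $S$ is then pulled back from $S'$. Hence (C2) passes from $S$ to $S'$, and from $S'$ to $S$ when $S'\ne0$. Also $S$ has type $2$ iff $S'$ does, and over $\F_2$ their halves then correspond. In particular, if $Z\subset R$ and $0\ne M\subset S'$, then $S$ carries $w$ iff $S'$ does.
\end{rem}

\begin{defn}[Lifts]\label{def:lift}
For each isometry $w$ fix a linear projection $p$ of $V$ onto $\fix(w)$. Given a subspace $H$ with $R\subset H\subset\fix(w)$, put $E_H=\fix(w)/H$ and $\tau_H(x)=p(x)+H$. Give $V_H=V\oplus E_H$ the form $Q(x,e)=Q(x)$. The \emph{lift} of $w$ along $H$ is the isometry
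\[ w_H(x,e)=(wx,\,e-\tau_H(x)) \]
of $V_H$. It has moved space $M\oplus E_H$, fixed space $H\oplus E_H$ and normal space $H^\perp\oplus E_H$. Thus $\rho(w_H)=\rho(w)+2\dim E_H$. Every isometry of $V_H$ induces one of $V=V_H/E_H$. Reflections induce reflections, and $w_H$ induces $w$.
\end{defn}

\section{Wall spaces}

In this section we produce factorizations from bilinear forms. The first two lemmas follow \cite{Wall} and \cite{Helm}.

\begin{defn}[Wall spaces]
A \emph{Wall space} is a subspace $S\subset V$ with a nondegenerate bilinear form $\chi$ such that $\chi(s,s)=Q(s)$ for all $s\in S$. It follows that $\chi(s,t)+\chi(t,s)=\beta(s,t)$. Define $w_S(x)=x-m$, where $m\in S$ is the vector with $\chi(m,s)=\beta(x,s)$ for all $s\in S$. Since $Q(m)=\beta(x,m)$, this is an isometry. Its fixed space is $S^\perp$, so $S$ satisfies (C1) for $w_S$. A nonsingular line $\spn{\alpha}$ is a Wall space with isometry $r_\alpha$. For a vector or subspace $X$ in $S$ we write
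\[ X^\rt=\{s\in S\mid\chi(X,s)=0\},\qquad X^\lt=\{s\in S\mid\chi(s,X)=0\}. \]
\end{defn}

\begin{lem}[Factoring]\label{lem:factor}
Let $S$ be a Wall space, let $X\subset S$ be a subspace on which $\chi$ is nondegenerate, and let $Y=X^\rt$. Then $Y$ is a Wall space, $S=X\oplus Y$ and $w_S=w_Xw_Y$.
\end{lem}

\begin{proof}
We have $X\cap Y=0$ and the dimensions are complementary. The matrix of $\chi$ is block triangular, so $Y$ is nondegenerate. Write $x-w_Sx=a+b$ with $a\in X$ and $b\in Y$. For $s\in Y$ we get $\chi(b,s)=\beta(x,s)$, so $w_Yx=x-b$. For $s\in X$ we have $\chi(b,s)=\beta(b,s)$, so $\chi(a,s)=\beta(x-b,s)$. Hence $w_X(x-b)=x-b-a$.
\end{proof}

\begin{defn}[Frames]
A \emph{frame} of $w$ is a subspace $S\supset M$ with $S+R=N$ and $S\cap R=K$. Equivalently, $S=M\oplus T$ where $T$ is a complement of $M+R$ in $N$. Every frame has dimension $\rho(w)$, so $\dim T=\dim K$.
\end{defn}

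\begin{lem}[Forms on frames]\label{lem:frame}
Let $S=M\oplus T$ be a frame of $w$. Each bilinear form $\chi$ on $T$ with $\chi(t,t)=Q(t)$ extends uniquely to a Wall space structure on $S$ with $w_S=w$. In particular, every frame has such a structure.
\end{lem}

\begin{proof}
We are forced to set $\chi(m,s)=\chi_w(m,s)$ and $\chi(t,m)=\beta(t,m)-\chi_w(m,t)$ for $m\in M$, $s\in S$ and $t\in T$. The result satisfies $\chi(s,s)=Q(s)$. Suppose that $\chi(S,s)=0$. Then $\chi_w(M,s)=0$, so $s\in S\cap R=K$. It follows that $\chi_w(s,y)=\beta(s,y)-\chi(y,s)=0$ for all $y\in S$, and $s=0$ because $\bar S=\bar N$. Thus $S$ is a Wall space, and $w_S=w$ by the definition of $\chi_w$.
\end{proof}

For $\F\ne\F_2$ the next proposition is the usual triangularization lemma, as in \cite{MP}. The proof below covers $\F_2$ as well.

\begin{prop}[Triangular bases]\label{prop:tri}
If a Wall space $S$ carries $w_S$, then $w_S=r_{\alpha_1}\cdots r_{\alpha_k}$ for some basis $\alpha_1,\dots,\alpha_k$ of $S$. In particular, $\ell(w_S)\le\dim S$.
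\end{prop}

\begin{proof}
Assume $k=\dim S>0$. By induction and Lemma~\ref{lem:factor}, it is enough to find a nonsingular $\alpha\in S$ such that $\alpha^\rt$ carries its isometry $r_\alpha w_S$. Let $S_0$ be the subspace of singular vectors in $S\cap S^\perp$.

Suppose first that $S_0$ contains a vector $s\ne0$. By (C2) there is a nonsingular $\alpha$ with $\chi(\alpha,s)\ne0$, and then $S=\alpha^\rt\oplus\spn{s}$. If $S$ has halves then $r_\alpha$ preserves them, because $\alpha$ lies in one and is orthogonal to the other. So $\alpha$ works by Remark~\ref{rem:summand}.

Now let $S_0=0$. Any nonsingular $\alpha$ works if $k\le2$, or if no hyperplane of $S$ is critical. So suppose that $k\ge3$ and that some hyperplane is critical of type $j$. Write it as an orthogonal sum $U\oplus Z$, where $U$ is a sum of $j$ hyperbolic planes and $Z$ is totally singular. Then $S\cap U^\perp=Z\oplus\spn{x}$ for some $x$, and $Z\cap x^\perp\subset S_0=0$. Hence $S\cap U^\perp$ is a nonsingular line or a hyperbolic plane. Since $k\ge3$ we have $j\geq 1$, so $\F=\F_2$ and the form on $S$ is one of
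\[ x_1x_2+x_3^2,\quad x_1x_2+x_3x_4,\quad x_1x_2+x_3x_4+x_5^2,\quad x_1x_2+x_3x_4+x_5x_6. \]
In each case we find a nonsingular $\alpha$ for which $\alpha^\rt$ is not critical.

When $k$ is $3$ or $5$, there is a nonsingular $z\in S\cap S^\perp$. Adding $z$ exchanges singular and nonsingular vectors, so there are $2^{k-1}$ nonsingular vectors, and they give distinct hyperplanes $\alpha^\rt$. No critical hyperplane contains $z$. There are $2^{k-1}$ hyperplanes missing $z$, and one of them is not critical: the hyperplane $x_k=x_1+x_2$ is nondegenerate with Arf invariant $1$. So some $\alpha^\rt$ is not critical.

When $k$ is $4$ or $6$, the map $y\mapsto\alpha=y-w_Sy$ is a bijection of $S$, and $\alpha^\rt=S\cap y^\perp$. This hyperplane has $y$ in its radical, so it is not critical when $y$ is nonsingular. We therefore want $y$ with $Q(y)=Q'(y)=1$, where $Q'(y)=Q(y-w_Sy)$. For $k=4$ any nonsingular $y$ will do, since by (C3) $y-w_Sy$ is a nonzero vector in the same half. For $k=6$, each of $Q$ and $Q'$ takes the value $1$ on $28$ vectors. If these sets were disjoint then $Q+Q'$ would have only $8$ zeros. But a quadratic form on $\F_2^6$ has at least $2^{6-2}$ zeros by Warning's theorem.
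\end{proof}

\section{Reflection length}

We show that the length of an isometry is the least cost of a carrier, beginning with the lower bound.

\begin{prop}[Lower bounds]\label{prop:lower}
Let $w=r_1\cdots r_k$ be a product of reflections whose roots span $S$. Then $S$ carries $w$ and $k\ge c(S)$. Moreover, for $H=S^\perp$ this factorization is induced by a factorization of $w_H$ into $k$ reflections.
\end{prop}

\begin{proof}
Let $\alpha_i$ be a root of $r_i$ and put $\xi_i(x)=\beta(r_{i+1}\cdots r_kx,\alpha_i)/Q(\alpha_i)$. Then $x-wx=\sum\xi_i(x)\alpha_i$, so $M\subset S$. Descending induction on $i$ shows that the map $\xi=(\xi_i)\colon V\to\F^k$ has kernel $S^\perp$. Thus $S^\perp\subset\fix(w)$, which gives (C1). Condition (C2) is clear, and (C3) holds because each $r_i$ preserves the halves. The map $1-w$ is the composite of $\xi$, of rank $\dim\bar S$, with a surjection $\F^k\to S$. Hence $\dim M\ge\dim\bar S-(k-\dim S)$, that is, $k\ge c(S)$.

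Since $\tau_H$ vanishes on $H=\ker\xi$, there are $e_i\in E_H$ with $\tau_H(x)=\sum\xi_i(x)e_i$. The reflections with roots $(\alpha_i,e_i)$ have product $w_H$.
\end{proof}

\begin{prop}[Upper bounds]\label{prop:upper}
If $V$ is defective then every isometry $w$ lies in $W$ and $\ell(w)\le\rho(w)+1$. For arbitrary $V$, if $S$ carries $w$ then $w\in W$ and $\ell(w)\le c(S)$.
\end{prop}

\begin{proof}
Let $z\in R$ be nonsingular and make a frame of $w$ into a Wall space by Lemma~\ref{lem:frame}. Its orthogonal sum with $\spn{z}$ is a Wall space with isometry $wr_z=w$, and it is not critical. Proposition~\ref{prop:tri} gives the first assertion.

For the second we may assume $w\ne1$. Suppose first that $S+R=N$. Then $S=S_1\oplus Z$ with $S_1$ a frame and $Z\subset R$. If $Z$ is totally singular then $S_1$ carries $w$ by Remark~\ref{rem:summand}, and $\ell(w)\le\rho(w)\le c(S)$ by Lemma~\ref{lem:frame} and Proposition~\ref{prop:tri}. Otherwise $V$ is defective and $\ell(w)\le\rho(w)+1\le c(S)$. In general, let $H=S^\perp$. The subspace $S\oplus E_H$ carries $w_H$, has cost $c(S)$, and falls under the case just treated. So $w_H$ is a product of at most $c(S)$ reflections, and the same is true of $w$.
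\end{proof}

\begin{defn}[Excess]
The \emph{excess} of $w\in W$ is $\eps(w)=\ell(w)-\rho(w)$. An isometry is \emph{ordinary} if it lies in $W$ and has excess $0$.
\end{defn}

\begin{thm}[Reflection length]\label{thm:length}
An isometry $w$ lies in $W$ iff it has a carrier, and then $\ell(w)$ is the least cost of a carrier. In particular, $w$ is ordinary iff one of its frames carries it. For $1\ne w\in W$ the following hold.
\begin{enumerate}
\item Let $\F\ne\F_2$. When $K=0$, $w$ is ordinary iff $M$ is not totally singular. When $K\ne0$, it is ordinary iff $N$ is not totally singular.
\item If $V$ is defective then $\eps(w)\in\{0,1\}$.
\item If $V$ is not defective then $\eps(w)=2h$, where $h$ is the least codimension of $N$ in a carrier containing it. We have $h=0$ if $N$ carries $w$, $h=2$ if $\F=\F_2$ and $N=\fix(w)$ is totally singular, and $h=1$ otherwise.
\end{enumerate}
\end{thm}

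\begin{proof}
The opening assertions and (2) follow from the last two propositions and \eqref{eq:cost}. In (1), $w$ is ordinary iff some frame is not totally singular. If $K=0$ the only frame is $M$. If $K\ne0$, suppose that a frame $M\oplus T$ is totally singular but $N$ is not. Then $R$ contains a nonsingular vector, and adding it to one basis vector of $T$ gives a frame that is not totally singular.

In (3), Remark~\ref{rem:summand} shows that $S+R$ is a carrier whenever $S$ is, and that each carrier $L\supset N$ contains a carrier $S$ with $S+R=L$ and $S\cap R=K$. So $\eps(w)=2h$ by \eqref{eq:cost}. Suppose that $N$ does not carry $w$, so that it is critical of some type $j$. If $\F\ne\F_2$, adjoining any root to $N$ shows that $h=1$. If $\F=\F_2$ and $w$ fixes a nonsingular vector $y$, then $N+\spn{y}$ is not critical and again $h=1$.

There remains the case where $\F=\F_2$ and $\fix(w)$ is totally singular. Then $\fix(w)=N\cap N^\perp$, and $j=0$ iff $N=\fix(w)$. A subspace $L$ containing $N$ with codimension $i$ has type $j+i$, because $L/L^\perp$ is the orthogonal sum of $N/N^\perp$ and $i$ hyperbolic planes. Thus $L$ carries $w$ if $j+i\ge3$ and does not if $j+i\le1$. This settles $j=2$, and for $j\le1$ we must find a carrier $L\supset N$ of type $2$. Some carrier contains $N$, so $V$ has type at least $2$, and if $V$ has type $2$ then it is that carrier. We may therefore assume that $\dim V/N=\dim\fix(w)/R\ge3-j$.

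If $j=1$, the nonsingular vectors of $N$ form a single coset $a+\fix(w)$, so $a-wa\in\fix(w)$. Choose a hyperplane $H$ of $\fix(w)$ containing $R$ and $a-wa$. Then $a$ and $wa$ lie in the same half of $L=H^\perp$, so $L$ carries $w$. If $j=0$, the form $\beta(x-wx,y)$ on $V/N$ is alternating. Since $\dim V/N\ge3$, it vanishes on a plane $L/N$. Then $w$ acts trivially on $L/L^\perp$, so $L$ carries $w$.
\end{proof}

\begin{cor}[Independent roots]\label{cor:indep}
Suppose that $\eps(w)\le1$ and let $S$ be the span of the roots in a minimal factorization of $w$. These roots are linearly independent, and the singular vectors of $S\cap R$ are exactly the vectors of $K$. If $w$ is ordinary then $S$ is a frame.
\end{cor}

\begin{proof}
We have $c(S)=\ell(w)$. By \eqref{eq:cost}, $S+R=N$, so $\dim S=c(S)$ and the roots are independent. If $\eps(w)=0$ then $S$ is a frame. If $\eps(w)=1$ then $S$ is the direct sum of a frame and a line $\spn{z}\subset R$. That frame does not carry $w$, so $z$ is nonsingular by Remark~\ref{rem:summand}.
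\end{proof}

\section{Splittings}

The elements of our models are the following pairs of subspaces.

\begin{defn}[Splittings]
A \emph{splitting} of an isometry $w$ is a pair $(A,B)$ of subspaces of $N$ such that
\begin{itemize}
\item[(S1)] $A\cap B=0$ and $A+M=B+M=A+B$,
\item[(S2)] $\chi_w(a+b,b)=Q(b)$ whenever $a\in A$, $b\in B$ and $a+b\in M$, and
\item[(S3)] $A\cap R$ and $B\cap R$ are contained in $M$.
\end{itemize}
The splittings $(0,M)$ and $(M,0)$ are \emph{trivial}. The \emph{slack} of a splitting is $\sigma=\dim((A+B)\cap R)-\dim K$. We also put
\begin{align*}
A^\sharp&=\{y\in N\mid\chi_w(m,y)=\beta(m,y)\text{ for all }m\in B\cap M\},\\
B^\sharp&=\{y\in N\mid\chi_w(m,y)=0\text{ for all }m\in A\cap M\}.
\end{align*}
\end{defn}

When $R=0$ the conditions say that $M=A\oplus B$ and $\chi_w(A,B)=0$. In general neither subspace needs to lie in $M$.

\begin{prop}[Factors of a splitting]\label{prop:split}
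Consider the factorizations $w=uv$ into two isometries whose moved spaces $A$ and $B$ intersect trivially and satisfy \textup{(S3)}. The map $(u,v)\mapsto(A,B)$ is a bijection from these factorizations to the splittings of $w$. Moreover $\nor(u)=A^\sharp$, $\nor(v)=B^\sharp$, and
\begin{equation}\label{eq:rho}
\rho(u)+\rho(v)=\rho(w)+\sigma.
\end{equation}
\end{prop}

\begin{proof}
For any factorization $w=uv$ we have
\begin{equation}\label{eq:ab}
x-wx=a(x)+b(x),\qquad a(x)=vx-uvx,\qquad b(x)=x-vx,
\end{equation}
and the maps $a$ and $b$ have images $A$ and $B$. Suppose that $A\cap B=0$. Then $a(x)$ and $b(x)$ are the components of $x-wx$ in $A\oplus B$, so the pair determines $v$. We also obtain
\begin{equation}\label{eq:fix}
\fix(u)=\{wx\mid x-wx\in B\},\qquad \fix(v)=\{x\mid x-wx\in A\}.
\end{equation}
Both contain $\fix(w)$. Taking orthogonal complements gives $A\subset\nor(u)=A^\sharp$ and $B\subset\nor(v)=B^\sharp$. Condition (S1) follows from \eqref{eq:ab}, and (S2) is the equation $Q(b(x))=\beta(x,b(x))$, which says that $v$ preserves $Q$.

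Conversely, given a splitting, let $a(x)$ and $b(x)$ be the components of $x-wx$. By (S1) these maps have images $A$ and $B$. By (S2), $vx=x-b(x)$ is an isometry, and \eqref{eq:ab} shows that $u=wv^{-1}$ has moved space $A$.

For \eqref{eq:rho} we compute the rank of $x\mapsto(\overline{a(x)},\overline{b(x)})$ in two ways. By Lemma~\ref{lem:wall}(3), applied to $v$ and then to $u$, its kernel is $(A+B)^\perp$. So its rank is $\dim A+\dim B-\dim K-\sigma$. The map also factors through $M$, where by (S3) its kernel is $(A\cap R)\oplus(B\cap R)$. So its rank is $\dim M-\dim(A\cap R)-\dim(B\cap R)$.
\end{proof}

We call $u$ and $v$ the left and right \emph{factors} of the splitting.

\begin{defn}[Nesting and gaps]
A splitting $(A,B)$ of $w$ is \emph{nested in} a splitting $(A',B')$ if
\begin{align*}
A\cap M&\subset A', & A\cap(A'+R)&\subset A',\\
B'\cap M&\subset B, & B'\cap(B+R)&\subset B.
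\end{align*}
The \emph{gap} between two splittings is the subspace $C$ of all differences $a'-a$, where $a\in A$ and $a'\in A'$ are the first components of one vector of $M$ in $A\oplus B$ and in $A'\oplus B'$.
\end{defn}

\begin{lem}[Nested splittings]\label{lem:nested}
Let $(A,B)$ and $(A',B')$ be splittings of $w$ with factors $u,v$ and $u',v'$, and let $t=u^{-1}u'=v(v')^{-1}$. Their gap $C$ is $\mov(t)$. If the first is nested in the second, then $\rho(u')=\rho(u)+\rho(t)$.
\end{lem}

\begin{proof}
In the notation of \eqref{eq:ab}, $v'x-tv'x=v'x-vx=a'(x)-a(x)$. Hence $C=\mov(t)$ and $A+C=A+A'$. Assume that the splittings are nested. Then $(A+C)\cap R=A'\cap R$. By Proposition~\ref{prop:split}, applied to $u'=ut$, it remains to prove that $A\cap C=0$.

Suppose that $a'(x)-a(x)\in A$. Then $a'(x)\in A$, and $y=b'(x)$ lies in $A+M=B+M$. We claim that $y$ is orthogonal to every $z\in B^\perp$. By Lemma~\ref{lem:wall}(3) and (S3), the vector $\kappa=z-vz$ lies in $B\cap R\subset M$. Write $\kappa=z'-wz'$. Since $\kappa\in B$ we also have $\kappa=z'-vz'$. By Lemma~\ref{lem:wall}(3) again, $z'$ is orthogonal to $M$ and to $B$, and hence to $y$. Meanwhile $z-z'\in\fix(v)$, and $\fix(v)\subset\fix(v')$ by \eqref{eq:fix} and the inclusion $A\cap M\subset A'$. So $z-z'$ is orthogonal to $y\in\mov(v')$, which proves the claim.

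Thus $y\in B'\cap(B+R)\subset B$. It follows that $a'(x)+b'(x)$ is the decomposition of $x-wx$ in $A\oplus B$, and so $a'(x)=a(x)$.
\end{proof}

\section{Combinatorial models}

We now define a graded poset $P(w)$ for each $w\in W$ by listing its elements and covering relations. All the excesses that appear are given by Theorem~\ref{thm:length}.

\begin{defn}[Direct models]\label{def:direct}
Suppose that $\eps(w)\le1$. A splitting of $w$ is \emph{admissible} if its factors $u$ and $v$ lie in $W$ and $\sigma+\eps(u)+\eps(v)=\eps(w)$. Its \emph{rank} is $\dim A+\dim(A\cap R)+\eps(u)$. The elements of $P(w)$ are the admissible splittings. When $w$ is ordinary, an element is covered by the elements of the next rank in which it is nested. When $\eps(w)=1$, which only happens in defective spaces, two elements of consecutive ranks form a covering relation if their gap is a line not contained in $R$.
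\end{defn}

\begin{rem}[The typical case]\label{rem:typical}
Suppose that $\F\ne\F_2$, that $V$ is not defective, and that $N$ is not totally singular. By Theorem~\ref{thm:length} and Proposition~\ref{prop:split}, a nontrivial splitting is admissible iff
\[ (A+B)\cap R\subset M\quad\text{and neither $A^\sharp$ nor $B^\sharp$ is totally singular.} \]
Its rank is $\dim A+\dim(A\cap R)$. In a defective space over $\F\ne\F_2$, admissibility is likewise read from $A$, $B$, $A^\sharp$ and $B^\sharp$. Over $\F_2$ one must also test (C3) for the two factors.
\end{rem}

The remaining models are assembled from the direct models of lifts.

\begin{defn}[Equivalent splittings]
A splitting $(A,B)$ of a lift $w_H$ is \emph{reduced} if $A\cap E_H=B\cap E_H=0$. In general $D=(A\cap E_H)+(B\cap E_H)$ has the form $H'/H$, and the \emph{reduction} of $(A,B)$ is its image in $V_H/D=V_{H'}$. A \emph{shear} of $V_H$ is a map $(x,e)\mapsto(x,e+\phi(x))$, where $\phi\colon V\to E_H$ is linear and vanishes on $M$. Two splittings of lifts of $w$ are \emph{equivalent} if their reductions lie in the same space $V_{H'}$ and differ by a shear.
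\end{defn}

\begin{defn}[Glued models]\label{def:glued}
Suppose that $\eps(w)=2h>0$. A subspace $H$ with $R\subset H\subset\fix(w)$ is \emph{optimal} if $\dim E_H=h$ and $H^\perp$ carries $w$. For such $H$ the normal space of $w_H$ carries $w_H$. So $w_H$ is ordinary and $\ell(w_H)=\rho(w)+2h=\ell(w)$. We form $P(w)$ from the disjoint union of the direct models $P(w_H)$, for $H$ optimal, by identifying equivalent splittings. Its covering relations are the images of the covering relations in these direct models.
\end{defn}

\section{Models for intervals}

We prove that $P(w)$ is isomorphic to $[1,w]$ by treating the elements, the order and the gluing in turn.

\begin{prop}[Elements]\label{prop:elements}
If $\eps(w)\le1$, then $u\mapsto(\mov(u),\mov(u^{-1}w))$ is a rank-preserving bijection from $[1,w]$ to the set of admissible splittings. If $w$ is ordinary and $u\le w$, then $u$ and $u^{-1}w$ are ordinary and the slack is $0$.
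\end{prop}

\begin{proof}
Let $u$ be a prefix of a minimal factorization of $w$ whose roots span $S$, and let $v=u^{-1}w$. Their moved spaces $A$ and $B$ lie in the spans of the initial and final roots, so $A\cap B=0$ by Corollary~\ref{cor:indep}. By Lemma~\ref{lem:wall}(2), $A\cap R$ and $B\cap R$ are totally singular subspaces of $S\cap R$, and the same corollary gives (S3). Thus $u$ is the left factor of a splitting. For any splitting with factors in $W$, equation \eqref{eq:rho} gives
\[ \ell(u)+\ell(v)-\ell(w)=\sigma+\eps(u)+\eps(v)-\eps(w). \]
So $u\le w$ iff the splitting is admissible. The last assertion holds because slack and excess are nonnegative.
\end{proof}

\begin{prop}[Order]\label{prop:order}
Let $w$ be ordinary and let $u,u'\in[1,w]$. Then $u\le u'$ iff the splitting of $u$ is nested in that of $u'$ and $t=u^{-1}u'$ is ordinary. When $\ell(u')=\ell(u)+1$, nesting alone is sufficient.
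\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lem:nested}. The isometries $u$, $v$, $u'$ and $v'$ are ordinary. If $u\le u'$ then also $t\le v$. By Proposition~\ref{prop:elements}, $t$ is ordinary, $(A,C)$ is a splitting of $u'$ with slack $0$, and $(C,B')$ is a splitting of $v$ with slack $0$. Hence $(A+A')\cap R\subset A'$ and $(B+B')\cap R\subset B$, which give two of the four inclusions. We also have $\fix(u')\subset\fix(u)$ and $\fix(v)\subset\fix(v')$, and by \eqref{eq:fix} these are the other two.

Conversely, nesting gives $\rho(t)=\ell(u')-\ell(u)$ by Lemma~\ref{lem:nested}. So $u\le u'$ when $t$ is ordinary. If this difference is $1$, then $t$ is a reflection by Lemma~\ref{lem:wall}(4).
\end{proof}

\begin{prop}[Gluing]\label{prop:glue}
Two splittings of lifts of $w$ are equivalent iff their left factors induce the same isometry of $V$.
\end{prop}

\begin{proof}
Let $(A,B)$ be a splitting of $w_H$, with $D$ and $H'$ as in the definition of reduction. Its factors descend to isometries of $V_{H'}$ whose product is $w_{H'}$ and whose moved spaces are $(A+D)/D$ and $(B+D)/D$. Any two of $A+D$, $B+D$ and $E_H$ intersect in $D$, and (S3) passes to the quotient. So the reduction is a reduced splitting that induces the same isometries of $V$. A shear preserves $Q$, commutes with the lift and induces the identity on $V$. It therefore permutes the splittings without changing the induced isometries. This proves one implication.

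For the other, take a reduced splitting of $w_H$ whose factors induce $u$ and $v$. Its two subspaces are the graphs of linear maps $f\colon\mov(u)\to E_H$ and $g\colon\mov(v)\to E_H$. With $a$ and $b$ as in \eqref{eq:ab}, comparing $E_H$-components gives
\begin{equation}\label{eq:fg}
f(a(x))+g(b(x))=\tau_H(x)\qquad\text{for all }x\in V.
\end{equation}
The graphs intersect trivially, so $g-f$ is injective on $I=\mov(u)\cap\mov(v)$. For $x\in\fix(w)$ we have $b(x)=-a(x)\in I$, and \eqref{eq:fg} reads $(g-f)(b(x))=x+H$. It follows that $H=\fix(w)\cap\fix(v)$, that $b$ maps $\fix(w)$ onto $I$, and that the restriction of $g-f$ to $I$ is determined by $u$.

A second reduced splitting that induces $u$ therefore has the same $H$, and its maps $f'$ and $g'$ satisfy $f'-f=g'-g$ on $I$. These two differences have a common linear extension $\phi\colon V\to E_H$. By \eqref{eq:fg}, $\phi$ vanishes on $M$. The shear defined by $\phi$ takes the first splitting to the second.
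\end{proof}

\begin{thm}[Model posets]\label{thm:model}
Let $Q$ be any quadratic form on a finite dimensional vector space over any field, and let $w$ be any product of reflections. Then the interval $[1,w]$ is isomorphic to the poset $P(w)$ of Definition~\ref{def:direct} or~\ref{def:glued}. In particular, the maximal chains of $P(w)$ correspond bijectively to the minimal factorizations of $w$.
\end{thm}

\begin{proof}
The order on $[1,w]$ is generated by its covering relations, so it suffices to match elements and covering relations. When $\eps(w)\le1$, Proposition~\ref{prop:elements} matches the elements. The covering relations agree by Proposition~\ref{prop:order} when $\eps(w)=0$. They agree when $\eps(w)=1$ because, by Lemmas~\ref{lem:nested} and~\ref{lem:wall}(4), $u^{-1}u'$ is a reflection iff the gap is a line not contained in $R$.

By Theorem~\ref{thm:length}, in the remaining case $V$ is not defective and $\eps(w)=2h>0$. For optimal $H$ we have $P(w_H)\cong[1,w_H]$ and $\ell(w_H)=\ell(w)$. So every maximal chain of $P(w_H)$ induces a maximal chain of $[1,w]$. Conversely, let $S$ be the span of the roots in a minimal factorization of $w$. By \eqref{eq:cost}, $N$ has codimension at most $h$ in $S+R$. Since $S+R$ carries $w$, the codimension is exactly $h$, and $H=S^\perp$ is optimal. By Proposition~\ref{prop:lower}, the factorization is induced by a minimal factorization of $w_H$. Thus the elements and covering relations of $[1,w]$ are precisely the images of those of the posets $P(w_H)$. By Proposition~\ref{prop:glue}, two elements have the same image iff they are equivalent.
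\end{proof}

Away from $\F_2$ the gluing is very simple. For nondegenerate forms the existence of the following decomposition is shown in \cite{MP}.

\begin{cor}[Totally singular normal spaces]\label{cor:pieces}
Let $\F\ne\F_2$ and let $1\ne w\in W$ have totally singular normal space. Then $[1,w]\setminus\{1,w\}$ is a disjoint union of posets, one for each hyperplane $H\supset R$ of $\fix(w)$ such that $H^\perp$ is not totally singular. The poset indexed by $H$ consists of the nontrivial splittings in $P(w_H)$, as described in Remark~\ref{rem:typical}, modulo shears.
\end{cor}

\begin{proof}
Here $V$ is not defective, $\eps(w)=2$, and these $H$ are the optimal subspaces. It suffices to show that a nontrivial admissible splitting of $w_H$ is reduced. If it is not, then it reduces to a splitting of $w$ itself, because $\dim E_H=1$. The factors $u$ and $v$ of that splitting are nontrivial and their normal spaces lie in $N$, so both have excess $2$. By \eqref{eq:rho}, $\ell(u)+\ell(v)\ge\rho(w)+4$, which contradicts $u\le w$.
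\end{proof}

\begin{exmp}[One subspace is not enough]\label{ex:rot}
Let $V=\R^2\oplus\R^2$ with $Q(x,y)=|x|^2$, and let $w(x,y)=(x,y-x)$. Then $M=R$ and $N=V$, so $w$ is ordinary of length $4$. For each nontrivial rotation $g$ of the plane, the pair
\[ A=\R^2\oplus0,\qquad B=\{(x-g^{-1}x,\,x)\mid x\in\R^2\} \]
is an admissible splitting with left factor $u(x,y)=(gx,y)$. All these elements of $[1,w]$ have moved space $A$ and fixed space $R$, and the reflections below them are those with roots in $A$. They are told apart by $B$.
\end{exmp}

\section{Affine isometries}

When the radical is small, one subspace does suffice for an ordinary isometry. We record this simplification and use it to recover the euclidean models. Call a subspace $X$ of a Wall space \emph{good} if $\chi$ is nondegenerate on $X$ and $X$ carries $w_X$. For $\F\ne\F_2$ the second condition says that $X$ is zero or not totally singular.

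\begin{prop}[Unique frames]\label{prop:unique}
Let $w$ be ordinary, with $K=0$ or $\dim R=1$. Then $w$ has a unique frame $S$, and $S$ has a unique Wall space structure with $w_S=w$. The map $X\mapsto w_X$ is a bijection onto $[1,w]$ from the set of subspaces $X\subset S$ such that $X$ and $X^\rt$ are good. Moreover, $w_X\le w_{X'}$ iff $X\subset X'$ and $X'\cap X^\rt$ is good.
\end{prop}

\begin{proof}
The frame is $M$ if $K=0$ and $N$ otherwise. Its form $\chi$ is unique by Lemma~\ref{lem:frame}, since $\dim T\le1$. By Corollary~\ref{cor:indep}, the roots $\alpha_1,\dots,\alpha_k$ of a minimal factorization are a basis of $S$. Consider the form whose value on $(\alpha_i,\alpha_j)$ is $0$, $Q(\alpha_i)$ or $\beta(\alpha_i,\alpha_j)$ according as $i<j$, $i=j$ or $i>j$. By Lemma~\ref{lem:factor} it makes $S$ a Wall space for $w$, so it equals $\chi$. Each prefix is therefore $w_X$, where $X$ is the span of its roots, and the span of any consecutive roots is good by Proposition~\ref{prop:lower}. The prefix is ordinary and $X$ is its unique frame, so it determines $X$.

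Conversely, suppose that $X\subset X'$ and that $X$, $X'\cap X^\rt$ and $(X')^\rt$ are good. Lemma~\ref{lem:factor} and Proposition~\ref{prop:tri} give a factorization of $w$ whose roots are bases of these three subspaces in turn. It has $\dim S=\ell(w)$ terms, so it is minimal, and $w_X\le w_{X'}\le w$.
\end{proof}

\begin{rem}[Affine spaces]
Let $\mathcal A$ be an affine space whose translation space has a quadratic form $Q_0$ with nondegenerate polar form. Let $V$ be the space of affine functions $f\colon\mathcal A\to\F$, with $Q(f)=Q_0(\nabla f)$. Here $\nabla f$ is the vector that represents the linear part of $f$ under the polar form. The radical $R$ is the line of constants. The action $f\mapsto f\circ w^{-1}$ identifies affine isometries with isometries of $V$, and $r_f$ becomes the reflection in the hyperplane $f=0$ (see \cite{Havlicek}). The common zeros of $M$ are the fixed points of $w$, so $K=0$ iff $w$ fixes a point. Hence Proposition~\ref{prop:unique} describes all the ordinary intervals in the affine group, and for $\F\ne\F_2$ Corollary~\ref{cor:pieces} describes the rest. A lightlike translation of Minkowski space, which has length $4$, is of the second kind.
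\end{rem}

\begin{rem}[Euclidean space]
In the euclidean case only the constants are singular. So every isometry is ordinary, every nondegenerate subspace is good, and the order in Proposition~\ref{prop:unique} is inclusion. A subspace $X\subset S$ missing the constants is always nondegenerate. It consists of the functions that vanish on a nonempty affine subspace, and these are the elliptic elements of \cite{BM}. A subspace $X\supset R$ is nondegenerate iff it is not contained in $M$. In that case $\bar X$ meets the set of displacement vectors of $w$ in a nonempty affine subspace, and these are the hyperbolic elements of \cite{BM}.
\end{rem}

\section{Intervals and lattices}

By \cite{BM}, a euclidean interval $[1,w]$ is a lattice exactly when $w$ fixes a point or has length at most $3$. We extend this criterion. In this section only, we assume that $\F$ is infinite and that $V$ is not defective. Call a Wall space \emph{mixed} if it contains both a nonsingular vector and a nonzero singular vector.

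\begin{lem}[Mixed hyperplanes]\label{lem:mixed}
A mixed Wall space of dimension at least $3$ contains a nonsingular $\alpha$ such that $\alpha^\rt$ is mixed, and a nonsingular $\gamma$ such that $\gamma^\lt$ is mixed.
\end{lem}

\begin{proof}
Let $y\ne0$ be singular. If $y^\lt$ is not totally singular, it contains infinitely many nonsingular lines $\spn{\alpha}$, and $y\in\alpha^\rt$ for each of them. If $y^\lt$ is totally singular, then every hyperplane contains a nonzero singular vector. In either case there are infinitely many candidates $\alpha^\rt$, and at most two hyperplanes are totally singular. The second assertion is symmetric.
\end{proof}

\begin{lem}[Length two]\label{lem:two}
Let $\ell(u)=2$. Either $\mov(u)$ is a plane that meets $R$ trivially and contains the roots of all reflections below $u$, or $\mov(u)$ is a line in $R$ and all these roots are proportional modulo $R$.
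\end{lem}

\begin{proof}
The excess of $u$ is even and $\rho(u)>0$, so $u$ is ordinary and $\rho(u)=2$. The roots in question lie in frames of $u$ by Corollary~\ref{cor:indep}.
\end{proof}

\begin{thm}[Lattices]
Let $\F$ be infinite, let $V$ not be defective, and let $w\in W$. Then $[1,w]$ is a lattice iff $\ell(w)\le3$ or $\mov(w)$ contains no nonzero singular vector.
\end{thm}

\begin{proof}
If $M$ has no nonzero singular vector, then $[1,w]$ is the lattice of subspaces of $M$ by Proposition~\ref{prop:unique}, as in \cite{BW}. Intervals of length at most $2$ are lattices. If $\ell(w)=3$ then $w$ is ordinary, $\dim M\ge2$ and $\dim K\le1$. We must show that distinct reflections $r_\alpha$ and $r_\gamma$ lie below at most one $u\in[1,w]$ of length $2$. Let $(A,B)$ be the splitting of such an element. By \eqref{eq:fix}, $\chi_u$ and $\chi_w$ agree on $(A\cap M)\times\nor(u)$. If $\alpha$ and $\gamma$ are proportional modulo $R$, then $A=K$ and $\nor(u)=\spn{\alpha}+R$, so $u$ is determined. Otherwise $A=\spn{\alpha,\gamma}$, and $A\cap M\ne0$ because $A+M=A+B$ has dimension $3$. A bilinear form on a plane is determined by its quadratic form and one row of its matrix, so $u$ is again determined.

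Now suppose that $\ell(w)\ge4$, that $M$ contains a nonzero singular vector, and that $[1,w]$ is a lattice. Assume first that $w$ is ordinary. Then $w=w_S$ for a mixed Wall space $S$ of dimension $\ell(w)$. By Lemma~\ref{lem:mixed} we may pass to a subinterval and assume that $\dim S=4$. Two more applications give nonsingular $\alpha$ and $\gamma$ with $\chi(\alpha,\gamma)=0$ such that the plane $\alpha^\rt\cap\gamma^\lt$ is mixed. Let $y\ne0$ be a singular vector in this plane, and put $\alpha_s=\alpha+sy$ and $\gamma_t=\gamma+ty$. Then $\chi(\alpha_s,\gamma_t)=0$. We have $r_{\alpha_s}\le wr_{\gamma_t}\le w$ whenever $\alpha_s$ and $\gamma_t$ are nonsingular and the plane $\alpha_s^\rt\cap\gamma_t^\lt$ is not totally singular. This condition is Zariski open and holds at $(0,0)$, so it holds on $\{0,s\}\times\{0,t\}$ for some nonzero $s$ and $t$. The lattice then contains an element $u$ of length $2$ with $r_\alpha,r_{\alpha_s}\le u$ and $r_\gamma,r_{\gamma_t}\le v=u^{-1}w$.

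If $y\notin R$, Lemma~\ref{lem:two} puts $y$ in $\mov(u)\cap\mov(v)$, contrary to Proposition~\ref{prop:elements}. If $y\in R$, it shows that both moved spaces are lines in $R$. Then $M=K$ is a plane, and the frame $S$ is $M\oplus T$ with $T$ a plane that is not totally singular. There are infinitely many nondegenerate bilinear forms on $T$ with quadratic form $Q$, and each extends to $S$ by Lemma~\ref{lem:frame}. Since $\chi(M,M)=0$, the plane $T^\rt$ is another complement of $M$, so it is good. We obtain infinitely many elements $w_T\le w$ of length $2$, each lying above all reflections with roots in $T$. This is impossible in a lattice.

Finally assume that $w$ is not ordinary, so that $N$ is totally singular and $\eps(w)=2$. Let $S$ be the sum of a frame $S_1$ and a nonsingular line. For each nonsingular $\gamma\in S$, a Wall space structure for $w$ on $S_1$ extends to $S$ with $\chi(S_1,\gamma)=0$, and then $w_S=wr_\gamma$. So $wr_\gamma$ lies below $w$ and has length $\rho(w)+1$. Its fixed space is $S^\perp$, so its moved space is $M\oplus\spn{\gamma}$ and it is ordinary. If $\ell(w)>4$, the ordinary case applied to $wr_\gamma$ gives a contradiction. If $\ell(w)=4$, take two distinct elements of the form $wr_\gamma$. All but finitely many reflections with roots in $S$ lie below both, and hence below their meet, which has length at most $2$. These roots span $S$, where $\dim S=3$ and $\dim\bar S\ge2$. This contradicts Lemma~\ref{lem:two}.
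\end{proof}

\end{document}
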